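# A short elementary proof of the Kalai–Schulman theorem on multilinear Littlewood polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalai and Schulman determined, up to a factor depending on the degree, the least possible sup norm of a multilinear polynomial with prescribed monomials and coefficients ±1. We give a short, self-contained proof of their theorem, with better constants than theirs on both sides. In the upper bound, one integral identity replaces chaining. The lower bound needs neither a partition of the variables nor the inequalities of Bernstein and Markov. We also observe that the exponential dependence on the degree is necessary, which answers a question in their paper.

## 1. The theorem

Let $U$ be a family of nonempty subsets of $[n]$, each of size at most $d$. Put
$$u=|U|,\qquad u_i=|\{S\in U: i\in S\}|,\qquad R=\sum_{i=1}^n\sqrt{u_i}.$$
A *Littlewood polynomial on $U$* has the form
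$$h(x)=\sum_{S\in U}\varepsilon_S x^S,\qquad \varepsilon_S\in\{\pm1\},\qquad x^S=\prod_{i\in S}x_i .$$
For a real multilinear polynomial $p$, let $\|p\|$ be the maximum of $|p|$ on $\{\pm1\}^n$. Since $p$ is affine in each variable, this is also its maximum modulus on $[-1,1]^n$. Let $\mu(U)$ be the minimum of $\|h\|$ over all Littlewood polynomials on $U$.

The main theorem of Kalai and Schulman [KS, Theorem 1] states that
$$
\max\left\{\frac{R}{3^{d-1}\,2^{5/2}(d-1)^{3/2}d},\ \sqrt u\right\}
\le \mu(U)\le
\min\left\{3.34\,R,\ \sqrt{2(n+1)u}\right\}. \tag{1}
$$
In particular, $\mu(U)=\Theta_d(R)$. For $d=1$ the first constant is undefined, but trivially $\mu(U)=u=R$. We assume $d\ge2$ throughout and prove the following.

**Theorem.**

**(a)** *If the signs $\varepsilon_S$ are independent and uniform, then*
$$\mathbb E_\varepsilon\|h\|\le\min\left\{2\sqrt{\ln 2}\;R,\ \sqrt{2(n+1)u\ln 2}\right\}.$$

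**(b)** *For every choice of signs,*
$$\|h\|\ge\max\left\{\frac{R}{3^{d-1}\sqrt{2e}\;d^2},\ \sqrt u\right\}.$$

This implies all four inequalities in (1). For the upper bounds, note that $\mu(U)\le\mathbb E_\varepsilon\|h\|$, that $2\sqrt{\ln2}<1.67$, and that $\ln 2<1$. For the lower bound, $d\le2(d-1)^{3/2}$ and $e<4$ give
$$\sqrt{2e}\,d^2<2^{5/2}(d-1)^{3/2}d.$$

The whole proof is in Sections 3 and 4.

## 2. Earlier proofs, and what is new

**The original proof.** For the upper bound, Kalai and Schulman use generic chaining. They sort the variables by degree, cut them into dyadic blocks, choose the signs block by block, and charge the cost of each block to the preceding one. Their lower bound has three stages:

1. a random partition of the variables, with an estimate of the degrees that survive it;
2. a Khintchine inequality for polynomials, derived from Bonami's lemma and Berger's fourth-moment method;
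3. a random perturbation, analysed with Bernstein's inequality.

**Other routes to the lower bound.** The shortest one I know comes from Filmus, Hatami, Keller and Lifshitz [FHKL, §3.1]. They show that
$$\sum_i|\partial_i h(x)|\le d^2\|h\|\qquad\text{for all }x\in\{\pm1\}^n.$$
Their proof quotes Sarantopoulos's extension of Markov's polynomial inequality to Banach spaces [S]; the classical Markov inequality gives $2d^2$. One then averages over $x$ and applies the hypercontractive estimate $\|g\|_2\le e^{\deg g}\|g\|_1$ [O, Theorem 9.22], as they do in [FHKL, §3.5]. The result is $R\le d^2e^{d-1}\|h\|$. Complex hypercontractivity lowers the base $e$ to $2.41$ [EI; IX, Theorem 2]. These constants are better than the one in (b), but the work is done by the quoted theorems.

**Other routes to the upper bound.** Astashkin and Lykov [AL] use decoupling to prove a weighted two-sided estimate for homogeneous polynomials, with constants depending on $d$ on both sides. One can also get an upper bound $O(R)$ by passing to Gaussian coefficients and comparing $h$ with a random linear form. That argument rests on the Sudakov–Fernique comparison theorem.

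**What is new.** The proof below quotes nothing beyond orthogonality and the inequalities of Jensen, Cauchy–Schwarz and Hölder.

- *The hard upper bound follows directly from the easy one.* We write $h$ as an integral of reweighted polynomials. In each of them, the sum of the squared coefficients is at most the number of variables. The plain union bound applies to each, and integrating gives a constant times $R$. We keep from [KS] the idea of looking at the variables of large degree. There are no dyadic blocks, no successive choices of signs, and no decoupling or comparison theorems. The constant is halved.

- *The lower bound needs no theorem from approximation theory.* We follow the gradient strategy of [FHKL], but evaluate the gradient slightly inside the cube. There, Parseval's identity along an ellipse is enough, and it still gives a factor of order $d^2$. Inscribed ellipses are a device of Sarantopoulos [S], who combined them with Bernstein's inequality.

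Lemmas 1 and 2 are classical, and we include their short proofs. Section 5 shows that an inequality like Lemma 2 cannot be avoided, because the theorem itself implies one.

## 3. The upper bounds

We begin with the usual union bound, in the style of Kahane, Salem and Zygmund [K, Chapter 6].

**Lemma 1.** *Let $p=\sum_S\varepsilon_Sc_Sx^S$ be a multilinear polynomial in $m$ variables, where the $\varepsilon_S$ are independent uniform signs and the $c_S$ are real numbers with $\sum_Sc_S^2\le v$. Then*
$$\mathbb E_\varepsilon\|p\|\le\sqrt{2(m+1)v\ln2}.$$

*Proof.* For $\lambda>0$ and $x\in\{\pm1\}^m$, we have $\mathbb E_\varepsilon e^{\pm\lambda p(x)}=\prod_S\cosh(\lambda c_S)\le e^{\lambda^2v/2}$. By Jensen's inequality,
$$e^{\lambda\,\mathbb E_\varepsilon\|p\|}\le\mathbb E_\varepsilon\sum_{x\in\{\pm1\}^m}\bigl(e^{\lambda p(x)}+e^{-\lambda p(x)}\bigr)\le2^{m+1}e^{\lambda^2v/2}.$$
Thus $\mathbb E_\varepsilon\|p\|\le\frac{(m+1)\ln2}{\lambda}+\frac{\lambda v}{2}$. Take the infimum over $\lambda$. ∎

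**Proof of (a).** The second bound is Lemma 1 with $m=n$ and $v=u$.

For the first bound, define, for $S\in U$ and $t>0$,
$$w_S=\min_{i\in S}\sqrt{u_i},\qquad V_t=\{i:\sqrt{u_i}>t\},\qquad h_t=\sum_{S\in U,\ S\subseteq V_t}\frac{\varepsilon_S}{w_S}\,x^S .$$
We have $S\subseteq V_t$ exactly when $t<w_S$. Comparing coefficients therefore gives
$$h=\int_0^\infty h_t\,dt. \tag{2}$$
The polynomial $h_t$ involves only the variables in $V_t$, and the sum of its squared coefficients is
$$\sum_{S\in U,\ S\subseteq V_t}\ \max_{i\in S}\frac1{u_i}\ \le\ \sum_{i\in V_t}\ \sum_{S\in U,\ S\ni i}\frac1{u_i}\ =\ |V_t|.$$
Apply Lemma 1 with $m=v=|V_t|$. Since $(m+1)m\le2m^2$ for every integer $m\ge0$, we get $\mathbb E_\varepsilon\|h_t\|\le2\sqrt{\ln2}\,|V_t|$. By (2) and the triangle inequality,
$$\mathbb E_\varepsilon\|h\|\le2\sqrt{\ln2}\int_0^\infty|V_t|\,dt=2\sqrt{\ln2}\,\sum_i\sqrt{u_i}. \qquad ∎$$

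## 4. The lower bounds

From now on, $\mathbb E$ denotes the average over $x\in\{\pm1\}^n$. The monomials are orthonormal, so $\mathbb Eg^2=\sum_Tc_T^2$ for $g=\sum_Tc_Tx^T$.

The next lemma combines Bonami's fourth-moment bound [B; O, §9.1] with Littlewood's use of Hölder's inequality [L].

**Lemma 2.** *If $g=\sum_Tc_Tx^T$ is real and multilinear of degree at most $k$, then $(\mathbb Eg^2)^{1/2}\le3^k\,\mathbb E|g|$.*

*Proof.* Put $N(g)=\sum_T3^{|T|}c_T^2$. We show by induction on the number of variables that $\mathbb Eg^4\le N(g)^2$ for every multilinear $g$. This is clear for constants. Otherwise write $g=p+x_nq$, where $p$ and $q$ do not involve $x_n$. Then $N(g)=N(p)+3N(q)$. Cauchy–Schwarz and the induction hypothesis give
$$\mathbb Eg^4=\mathbb Ep^4+6\,\mathbb Ep^2q^2+\mathbb Eq^4\le N(p)^2+6N(p)N(q)+N(q)^2\le N(g)^2 .$$

If $g$ has degree at most $k$, then $N(g)\le3^k\,\mathbb Eg^2$. By Hölder's inequality,
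$$(\mathbb Eg^2)^3\le(\mathbb E|g|)^2\,\mathbb Eg^4\le9^k\,(\mathbb E|g|)^2\,(\mathbb Eg^2)^2. \qquad ∎$$

**Proof of (b).** The second bound holds because $\|h\|^2\ge\mathbb Eh^2=u$.

For the first bound, put $a=\sqrt{1-1/d}$ and $b=\sqrt{1/d}$, and let
$$g_i(x)=(\partial_ih)(ax)=\sum_{S\in U,\ S\ni i}\varepsilon_S\,a^{|S|-1}x^{S\setminus\{i\}} .$$
Each $g_i$ has degree at most $d-1$, and $\mathbb Eg_i^2\ge(1-1/d)^{d-1}u_i\ge u_i/e$. So Lemma 2 gives
$$R\le3^{d-1}\sqrt e\ \,\mathbb E\sum_i|g_i|. \tag{3}$$

Now fix $x\in\{\pm1\}^n$, and choose $s\in\{\pm1\}^n$ with $s_ig_i(x)=|g_i(x)|$ for all $i$. Consider
$$F(\theta)=h(ax\cos\theta+bs\sin\theta).$$
Since $a^2+b^2=1$, we have $a|\cos\theta|+b|\sin\theta|\le1$. The argument of $h$ thus stays in $[-1,1]^n$, and $|F|\le\|h\|$.

Moreover, $F$ is a trigonometric polynomial of degree at most $d$:
$$F(\theta)=\alpha_0+\sum_{k=1}^d(\alpha_k\cos k\theta+\beta_k\sin k\theta).$$
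By orthogonality, $\sum_k\beta_k^2\le\frac1\pi\int_0^{2\pi}F^2\le2\|h\|^2$. Computing $F'(0)$ from both expressions for $F$ and applying Cauchy–Schwarz, we find
$$b\sum_i|g_i(x)|=F'(0)=\sum_{k=1}^dk\beta_k\le d^{3/2}\sqrt2\,\|h\| .$$
Hence $\sum_i|g_i(x)|\le\sqrt2\,d^2\|h\|$ for every $x$. Substituting in (3) gives $R\le3^{d-1}\sqrt{2e}\,d^2\|h\|$. ∎

This completes the proof of the Theorem, and hence of (1).

## 5. Two complements

### The exponential factor is necessary

Kalai and Schulman note that their Khintchine inequality must lose a factor exponential in the degree. They ask whether their theorem must lose one too [KS, §5.3]. It must, because the theorem implies a Khintchine inequality with the same constant.

**Proposition.** *Suppose that $R\le K\mu(U)$ for all families $U$ of nonempty sets of size at most $d$. Then*
$$(\mathbb Eg^2)^{1/2}\le K\,\mathbb E|g|$$
*for every multilinear $g$ of degree at most $d-1$ with coefficients in $\{0,\pm1\}$. In particular, $K\ge2^{(d-1)/2}$.*

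*Proof.* Let $g$ have variables $y_1,\dots,y_m$ and $w$ monomials, so that $\mathbb Eg^2=w$. Introduce a new variable $z_c$ for each $c\in\{\pm1\}^m$, and set
$$h(y,z)=\sum_{c\in\{\pm1\}^m}z_c\,g(c_1y_1,\dots,c_my_m).$$
This is a Littlewood polynomial of degree at most $d$ with no constant term. Let $U$ be its family of monomials.

Each $z_c$ occurs in exactly $w$ monomials, so $R\ge2^m\sqrt w$. For each $y\in\{\pm1\}^m$, the maximum of $|h(y,z)|$ over $z$ is
$$\sum_c|g(c_1y_1,\dots,c_my_m)|=2^m\,\mathbb E|g|.$$
Therefore $2^m\sqrt w\le K\mu(U)\le K\|h\|=K\,2^m\,\mathbb E|g|$.

For the last assertion take $g=\prod_{j=1}^{d-1}(1+y_j)$, which has $w=2^{d-1}$ and $\mathbb E|g|=1$. ∎

The ingredients of this example are standard. A variant of this $g$ appears in [KS], and the resulting $h$ is $2^{d-1}$ times the address function.

### Weights

Sections 3 and 4 apply equally to $h=\sum_{S\in U}\varepsilon_Sc_Sx^S$ with arbitrary nonzero real $c_S$. Define $u=\sum_Sc_S^2$ and $u_i=\sum_{S\ni i}c_S^2$, and replace $\varepsilon_S$ by $\varepsilon_Sc_S$ in $h_t$ and $g_i$. The Theorem then holds with the same constants. This gives a weighted estimate of the kind proved in [AL], without assuming homogeneity and with an absolute constant in the upper bound.
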